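\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\title[The vertical velocity beneath Stokes and solitary waves]{A proof of Constantin's conjecture on the vertical velocity beneath Stokes and solitary waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beneath an irrotational Stokes wave, the horizontal velocity and the pressure are known to be monotone along each streamline between crest and trough. For the vertical velocity, Constantin conjectured that it first increases and then decreases. We prove this conjecture for waves of any amplitude, in finite and infinite depth, and also for solitary waves. Extreme waves are included. On the free surface we compare the wave with a family of explicit flows, which is made possible by a new inequality for the acceleration below the crest. To pass to the interior streamlines, we show that the mixed derivative of the logarithm of the vertical velocity, taken in the velocity potential and the stream function, is negative. As an application we obtain a sharp pointwise bound for the vertical velocity on the surface of a solitary wave.
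\end{abstract}

\maketitle

\section{Introduction}

Water waves of permanent form have been studied since the work of Stokes \cite{Stokes}; accounts of the theory can be found in \cite{Toland} and \cite{ConstantinBook}. We consider such waves on a two-dimensional irrotational flow, with the density and the gravitational constant normalised to $1$. In a frame moving with the wave, the fluid occupies the region $-d<y<\eta(x)$, and we write the velocity field as $(-u,v)$. Thus $u$ is the speed at which the fluid streams backwards under the wave, and $v$ is the vertical velocity, which is the same in a frame at rest. The stream function $\psi$, defined by $\psi_y=u$ and $\psi_x=v$, satisfies
\begin{subequations}\label{eq:problem}
\begin{align}
\Delta\psi&=0 &&\text{in } -d<y<\eta(x),\\
\psi=0,\quad \tfrac12|\nabla\psi|^2+y&=r &&\text{on } y=\eta(x),\label{eq:top}\\
\psi&=-h &&\text{on } y=-d,\label{eq:bed}
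\end{align}
\end{subequations}
where $r$ is the Bernoulli constant and $h>0$ is the flux. In deep water $d=h=\infty$, and \eqref{eq:bed} is replaced by $(u,v)\to(c,0)$ as $y\to-\infty$, with $c>0$.

A \emph{Stokes wave} is a solution that is even and $2\Lambda$-periodic in $x$, with $\eta'<0$ on $(0,\Lambda)$. A \emph{solitary wave} is an even solution of finite depth with $\eta'<0$ on $(0,\infty)$, for which $\eta\to0$ and $(u,v)\to(c,0)$ as $x\to\pm\infty$; in this case we put $\Lambda=\infty$. A wave is \emph{regular} if it is smooth and $u>0$ up to the boundary. It is \emph{extreme} if this holds away from the crests, while the velocity is continuous and vanishes at the crests. By a \emph{wave} we mean a Stokes or solitary wave that is either regular or extreme.

Much is known about the flow beneath these waves. Along each streamline, $u$ increases from the crest line $x=0$ to the trough line $x=\Lambda$; see \cite{Constantin06}, \cite{CS10}, \cite{Henry} and \cite{CE07}. The pressure was described in \cite{CS10}, and the surface is inclined at less than $31.15^\circ$ by \cite{Amick}. The vertical velocity is less well understood. It vanishes on the crest and trough lines and is positive in between. Constantin conjectured that along each streamline it first increases and then decreases; we follow the formulation recorded in \cite{ZLX}. For a numerical study of the velocity and acceleration fields we refer to \cite{Clamond}.

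The closest earlier work that we know of is \cite{ZLX}. There the conclusion is stated under the assumption that every streamline has exactly one inflection point between crest and trough, and the maximum of $v$ is placed at that point. The argument identifies the monotonicity of $v$ with the concavity of the streamline, which overlooks the first term in \eqref{eq:vphi} below. In fact, the maximum never lies at an inflection point; see Corollary \ref{cor:further}. Moreover, the assumption is expected to fail for almost-highest waves, whose slope oscillates near the crest \cite{LHF}.

Our main result confirms the conjecture without additional assumptions.

\begin{theorem}\label{thm:main}
Consider any wave and any streamline other than the bed. There is a number $x_*\in(0,\Lambda)$ such that, along this streamline, $v$ is strictly increasing for $0<x<x_*$ and strictly decreasing for $x_*<x<\Lambda$.
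\end{theorem}

We add some remarks.
\begin{itemize}
\item There is no restriction on the amplitude or the depth, and the wave need not lie on a bifurcation branch issuing from a uniform stream.
\item In terms of particles, the vertical acceleration changes sign exactly once between the passage of a crest and that of an adjacent trough.
\item The free surface is one of the streamlines in the theorem. The statement for the others is not a formal consequence of this case, since harmonic extension does not preserve the property of having a single maximum; compare \cite{HS}.
\end{itemize}

The proof has three parts. In Section \ref{sec:crest} we obtain a differential inequality for the acceleration below the crest. In Section \ref{sec:surface} we use it to compare the wave with explicit flows, and we find that $v$ has a single maximum on the surface and is log-concave in the velocity potential beyond that maximum. In Section \ref{sec:interior} we show that the logarithmic derivative of $v$ along the streamlines increases with depth. A reflection argument in Section \ref{sec:proof} then gives Theorem \ref{thm:main}, and Section \ref{sec:further} contains some consequences.

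Several ideas are taken from earlier work. Lokharu and Weber \cite{LW} derived a differential inequality on the crest line by applying the Hopf lemma to a harmonic function of the velocity and its gradient. We use their technique with a different function, which measures the error in the approximation $\sin\theta\approx\frac13\sin3\theta$ of Davies \cite{Davies}. The construction of explicit free-surface flows from data on the surface is classical \cite{John}, and so is the use of comparison flows in free boundary problems \cite{Serrin}. An auxiliary function without local extrema on the surface also appears in Lokharu's recent proof of the convexity of extreme waves \cite{Lokharu}.

\section{Preliminaries}\label{sec:prelim}

Let $\chi=\varphi+\ii\psi$ be the complex potential, with $\varphi=0$ on the crest line, and write its derivative with respect to $x+\ii y$ as
\[
w=u+\ii v=qe^{\ii\theta},\qquad \tau=\log q .
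\]
The map $\chi$ takes the part $0<x<\Lambda$ of the fluid conformally onto
\[
D=\{0<\varphi<L,\ -h<\psi<0\},
\]
where $L=\infty$ for a solitary wave. We regard all quantities as functions on $D$. The streamlines are the horizontal lines, and $\varphi$ increases with $x$ along each of them. The Cauchy--Riemann equations read
\[
u_\varphi=v_\psi,\quad u_\psi=-v_\varphi,\qquad \tau_\varphi=\theta_\psi,\quad \tau_\psi=-\theta_\varphi .
\]

We denote by $\overline D$ the closure of $D$ in $[0,\infty]\times[-\infty,0]$, so that $\overline D$ is always a closed rectangle. Its open top side is the surface $S$. The rest of the boundary is a closed arc $\Gamma$, which we traverse from the crest down the crest line, along the bed, and up the trough line to the trough. The bed lies at infinity in deep water, and the trough line lies at infinity for a solitary wave. The function $w$ is continuous on $\overline D$. At infinity it equals $c$ and all its derivatives tend to zero, by elliptic estimates. Except at an extreme crest, $w$ extends analytically across the finite part of the boundary, by reflection and by \cite{Lewy}.

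We have $0<\theta<\pi/2$ in $D\cup S$, and $v=0$ on $\Gamma$. By the Hopf lemma, $v_\varphi>0$ on the open crest line, $v_\psi>0$ on the open bed and $v_\varphi<0$ on the open trough line, whenever these are not at infinity. Hence $u$ is nondecreasing along $\Gamma$. Since $y_\varphi=-q^{-1}\sin\theta$, differentiating the Bernoulli condition in \eqref{eq:top} gives
\begin{equation}\label{eq:bern}
q^3q_\varphi=v,\qquad \tau_\varphi=q^{-3}\sin\theta,\qquad uu_\varphi+vv_\varphi=vq^{-2}\qquad\text{on }S,
\end{equation}
which are three forms of the same equation.

For an extreme wave, $\theta(\varphi,0)\to\pi/6$ as $\varphi\to0$, by the proofs of the Stokes conjecture in \cite{AFT} and \cite{Plotnikov}; see also \cite{VW}. Then $q^3=3\int_0^\varphi\sin\theta=(\frac32+o(1))\varphi$ on $S$. Applying elliptic estimates to the bounded harmonic functions $\theta(\varepsilon\chi)$, whose Neumann data are given by \eqref{eq:bern}, we obtain
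\begin{equation}\label{eq:corner}
\varepsilon^{-1/3}w(\varepsilon\chi)\to(3\ii\chi/2)^{1/3}\qquad\text{as }\varepsilon\to0 .
\end{equation}
The convergence holds with all derivatives, uniformly on compact subsets of $\{\varphi\ge0,\ \psi\le0,\ \chi\ne0\}$.

For a solitary wave, $h=cd$ and the Froude number exceeds $1$, that is, $c^3>h$; see \cite{AT}, \cite{McLeod} and \cite{KLW}. Thus the equation
\begin{equation}\label{eq:kappa}
\tan\kappa h=\kappa c^3
\end{equation}
has exactly one root $\kappa\in(0,\pi/(2h))$. Throughout the paper we write
\[
R=\frac{v_\varphi}{v},\qquad N=\frac{v_\psi}{v}=\frac{u_\varphi}{v}.
\]
The next lemma is a weak form of the known exponential decay of solitary waves (compare \cite{CraigSternberg}). We prove it in the form that we need.

\begin{lemma}\label{l:tail}
On the surface of a solitary wave, $R\to-\kappa$ and $v_{\varphi\varphi}/v\to\kappa^2$ as $\varphi\to\infty$.
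\end{lemma}

\begin{proof}
By \eqref{eq:bern}, $\theta$ satisfies a Robin condition on $S$ whose coefficient $q^{-3}\theta^{-1}\sin\theta$ tends to $c^{-3}$. Let $\varphi_n\to\infty$. By the Harnack inequality up to the boundary and Schauder estimates, a subsequence of $\theta(\varphi+\varphi_n,\psi)/\theta(\varphi_n,0)$ converges locally uniformly on the closed strip, with all derivatives. The limit $\Theta\ge0$ is harmonic, vanishes on $\psi=-h$, and satisfies $\Theta_\psi=c^{-3}\Theta$ on $\psi=0$.

Let $\kappa=\kappa_0<\kappa_1<\dots$ be the positive roots of \eqref{eq:kappa}. As $c^3>h$, the functions $\sin\kappa_j(\psi+h)$ form an orthogonal basis of $L^2(-h,0)$. The $j$th coefficient of $\Theta$ is a linear combination of $e^{\pm\kappa_j\varphi}$. Since $\Theta\ge0$, its modulus is at most a constant multiple of the zeroth coefficient, and so it vanishes for $j\ge1$. Hence $\Theta_{\varphi\varphi}=\kappa^2\Theta$.

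Now $v/\theta\to c$, and the derivatives of $v/\theta$ tend to zero. Therefore $R$ is bounded for large $\varphi$, and $R_\varphi+R^2=v_{\varphi\varphi}/v\to\kappa^2$. It follows that $R$ tends to $\kappa$ or to $-\kappa$. The first case is excluded because $v\to0$.
\end{proof}

\section{Estimates along the crest line}\label{sec:crest}

Put $\zeta=w_\chi/w=\tau_\varphi+\ii\theta_\varphi$.

\begin{lemma}\label{l:davies}
The harmonic functions $\tau_\varphi$ and
\[
G\coloneqq\Re\Bigl(\zeta-\frac{\ii}{3w^3}\Bigr)=\tau_\varphi-\frac{\sin3\theta}{3q^3}
\]
are positive in $D\cup S$.
\end{lemma}

\begin{proof}
On $S$ we have $\tau_\varphi>0$ and $G=\frac43q^{-3}\sin^3\theta>0$, by \eqref{eq:bern}. Both functions vanish on the crest and trough lines and at infinity, and on the bed both equal $\theta_\psi\ge0$. At an extreme crest they are $O(|\chi|^{-1})$ by \eqref{eq:corner}, which is admissible in the Phragm\'en--Lindel\"of principle for a right angle. The claim follows from the maximum principle.
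\end{proof}

The vertical acceleration of a particle is $-q^2v_\varphi$. On the crest line we denote the downward acceleration by $a=u^2v_\varphi=u^3\theta_\varphi>0$, and we use $t=-\psi$ as a parameter.

\begin{corollary}\label{cor:crest}
On the open crest line,
\begin{equation}\label{eq:crest}
\frac{\dd}{\dd t}u^3=3a,\qquad \frac{\dd}{\dd t}\,\frac{3a-1}{u^3}<0 .
\end{equation}
Moreover, $|\theta_\varphi|$ is nondecreasing in $\psi$ on the crest and trough lines. In particular, $v_\varphi>0$ at a regular crest and $v_\varphi<0$ at the trough of a Stokes wave.
\end{corollary}

\begin{proof}
The identity follows from $u_\psi=-v_\varphi$. On the crest line, the Hopf lemma and the Cauchy--Riemann equations give
\[
0<G_\varphi=\partial_\psi\Im\Bigl(\zeta-\frac{\ii}{3w^3}\Bigr)=\partial_\psi\frac{3a-1}{3u^3}.
\]
Finally, $\tau_\varphi$ is positive in $D$ and vanishes on both lines. Hence $\theta_{\varphi\psi}=\tau_{\varphi\varphi}$ is nonnegative on the crest line and nonpositive on the trough line.
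\end{proof}

The conclusions of the next lemma are known; see \cite{Amick}, \cite{CS10}, \cite{Henry} and \cite{CE07}. We include a short proof that covers all our cases at once.

\begin{lemma}\label{l:slope}
In $D\cup S$ we have $\theta<\pi/4$ and $u_\varphi>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:davies}, $\beta=\arg\zeta$ is harmonic with values in $(-\pi/2,\pi/2)$. We claim that $H=\beta+2\theta<\pi/2$ in $D\cup S$. The upper limit of $H$ is at most $\pi/2$ at every point of $\Gamma$. Indeed, $\theta\to0$ there, except at an extreme crest, where $H=\pi/2-\theta+o(1)$ by \eqref{eq:corner}. So if the claim fails, then $H$ attains a maximum $\ge\pi/2$ at a point of $S$, and at this point $H_\varphi=0$ and $H_\psi\ge0$.

On $S$ we have $|\zeta|=q^{-3}\sin\theta/\cos\beta$ and $\theta_\varphi=\tau_\varphi\tan\beta$. Using $\beta_\psi=(\log|\zeta|)_\varphi$, we find
\[
H_\psi-H_\varphi\tan\beta=\tau_\varphi\bigl(\tan\beta\,(\cot\theta-2\tan\beta)-1\bigr).
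\]
At the maximum $\tan\beta\ge\cot2\theta$, that is, $\cot\theta-2\tan\beta\le\tan\theta$. The product $\tan\beta\,(\cot\theta-2\tan\beta)$ is positive only if $0<\tan\beta<\frac12\cot\theta$, and then it is at most $\frac12$. Hence $H_\psi<0$, which is a contradiction.

It follows that $|\beta+\theta|<\pi/2$, so that $u_\varphi=q|\zeta|\cos(\beta+\theta)>0$. If $\sup\theta\ge\pi/4$, the supremum is attained on $S$. There $\beta=0$, and so $2\theta=H<\pi/2$, again a contradiction.
\end{proof}

\section{Estimates along the surface}\label{sec:surface}

The aim of this section is the following result.

\begin{proposition}\label{p:surface}
There is $\varphi_*\in(0,L)$ such that, on $S$, the function $R$ is nonnegative for $\varphi\le\varphi_*$, and negative and strictly decreasing for $\varphi>\varphi_*$.
\end{proposition}

Let us describe the idea. Fix $\lambda>0$ and consider
\begin{equation}\label{eq:m}
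m=v+\tfrac14\lambda q^4\quad\text{on }S,\qquad\text{so that}\quad m_\varphi=v(R+\lambda)
\end{equation}
by \eqref{eq:bern}. We have to show that $m$ cannot decrease and later increase. There is an explicit family of free-surface flows on whose surfaces $m$ is constant, one for each value of the constant. To each point of $D$ we assign the constant $\mu$ of the flow that has the same value of $\psi$ at the same velocity. This extends $m$ to a function without local extrema in $D\cup S$, and Corollary \ref{cor:crest} controls its oscillation along $\Gamma$.

The explicit flows are given by $\chi=-\lambda^{-1}\log V$, where $V(w)$ solves $P(w,V)=\text{const}$ and
\[
P(w,V)=V+\tfrac14\lambda w^2(w-2\ii V)^2=V+\tfrac14\lambda w^4-\ii\lambda w^3V-\lambda w^2V^2 .
\]
For $w=qe^{\ii\theta}$ and $V=\rho e^{\ii\alpha}$ we have $\Im P=C-B\rho-A\rho^2$, where
\[
A=\lambda q^2\sin(2\alpha+2\theta),\quad B=\lambda q^3\cos(\alpha+3\theta)-\sin\alpha,\quad C=\tfrac14\lambda q^4\sin4\theta .
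\]
Suppose that $q>0$, $0<\theta<\pi/4$ and $0<\alpha+\theta<\pi/2$. Then $A,C>0$, so exactly one $\rho=\rho(w,\alpha)>0$ makes $P$ real. We put
\[
M(w,\alpha)=P\bigl(w,\rho(w,\alpha)e^{\ii\alpha}\bigr).
\]
At this root $\Im(VP_V)=\rho\,\partial_\rho\Im P=-(A\rho^2+C)<0$. Thus $P_V\neq0$, and the relation $\dd\log V=\dd M/(VP_V)$, valid for fixed $w$, gives
\begin{equation}\label{eq:Malpha}
M_\alpha=\frac{|VP_V|^2}{A\rho^2+C}>0 .
\end{equation}
Since $w-2\ii v=\bar w$, we also have
\begin{equation}\label{eq:alpha0}
\rho(w,0)=v,\qquad M(w,0)=v+\tfrac14\lambda q^4 .
\end{equation}

The root $\rho$ extends continuously to $\theta=0$, $0\le\alpha<\pi/2$, because there $A>0$ or $B>0$. With
\[
Y=\lambda u^3,\qquad T=\tan\alpha,
\]
its value at $\theta=0$ is $0$ if $T\le Y$, and $(\sin\alpha-Y\cos\alpha)/(\lambda u^2\sin2\alpha)$ if $T>Y$. Substituting this into $P$, we obtain
\begin{equation}\label{eq:Maxis}
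4\lambda^{1/3}M(u,\alpha)=
\begin{cases}
Y^{4/3}&\text{if }T\le Y,\\
Y^{-2/3}\bigl(1+T^2-Y^2T^{-2}\bigr)&\text{if }T>Y.
\end{cases}
\end{equation}
As $\alpha+\theta\to\pi/2$, we have $A\to0$, while $B$ approaches $-\lambda q^3\sin2\theta-\cos\theta<0$. Hence $\rho\to\infty$ and $M\sim\lambda q^2\rho^2\to\infty$. We therefore set $M=\infty$ for $\alpha+\theta\ge\pi/2$. In view of Lemma \ref{l:slope}, we can now define
\[
\mu=M(w,\alpha),\qquad \alpha=-\lambda\psi,
\]
on $\overline D$, with $\mu=0$ at an extreme crest. By \eqref{eq:alpha0}, $\mu=m$ on $S$.

The function $\mu\colon\overline D\to[0,\infty]$ is continuous. This remains to be checked only at an extreme crest. There \eqref{eq:corner} gives $\alpha=\frac23\lambda q^3\cos3\theta+o(q^3)$, and so $B=\frac13\lambda q^3\cos3\theta+o(q^3)$. Thus $\max\{-B,0\}/A=O(q)$ and $C/A=O(q^2)$. Hence $\rho=O(q)$ and $\mu\to0$.

\begin{lemma}\label{l:components}
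For $0<\ell<\infty$, every connected component of $\{\mu>\ell\}$ and of $\{\mu<\ell\}$ in $\overline D$ meets $\Gamma$.
\end{lemma}

\begin{proof}
We first show that $\mu$ has no finite local extremum in $D\cup S$. Let $\chi_0\in D\cup S$ and $\mu_0=\mu(\chi_0)<\infty$. Since $P_V\ne0$, the equation $P(w(\chi),V)=\mu_0$ has a holomorphic solution $V(\chi)$ near $\chi_0$ with $V(\chi_0)=\rho e^{\ii\alpha}$. The uniqueness of $\rho$ gives $M(w,\arg V)=\mu_0$. By \eqref{eq:Malpha}, $\mu-\mu_0$ then has the same sign as the harmonic function
\[
f=-\lambda\psi-\arg V=-\Im(\lambda\chi+\log V).
\]
This function does not vanish identically. Otherwise $V=c_0e^{-\lambda\chi}$ with $c_0>0$, and $P(w,c_0e^{-\lambda\chi})=\mu_0$ throughout $D\cup S$ by analytic continuation. Then \eqref{eq:alpha0} gives $v=c_0e^{-\lambda\varphi}$ on $S$, whereas $v$ vanishes at the crest. Thus $f$ changes sign near $\chi_0$, which settles the case $\chi_0\in D$.

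Suppose that $\chi_0\in S$ is a local extremum. Then $m_\varphi=0$, that is, $v_\varphi=-\lambda v$ at $\chi_0$. By \eqref{eq:bern}, at this point
\[
w_\chi=u_\varphi+\ii v_\varphi=\frac{v}{uq^2}\bigl(1-\ii\lambda q^2w\bigr).
\]
Moreover, $V=v$ there, so that
\[
P_V=1-\ii\lambda w^2(w-2\ii V)=1-\ii\lambda q^2w,\qquad P_w=\lambda w(w-2\ii V)(w-\ii V)=\lambda q^2u .
\]
Hence $V_\chi=-P_ww_\chi/P_V=-\lambda V$, which means that $\nabla f(\chi_0)=0$. This contradicts the Hopf lemma.

Now let $U$ be a component as in the statement that does not meet $\Gamma$. If $\mu<\ell$ on $U$, then $\mu$ has a local minimum in $U$, which is impossible. Suppose that $\mu>\ell$ on $U$. The boundary of $U\cap D$ consists of points of $S$ and points where $\mu=\ell$. The harmonic function $\alpha+\theta$ is less than $\pi/2$ at all such points, and hence in $U$. So $\mu$ is finite on $U$ and has a local maximum there, which is impossible as well.
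\end{proof}

\begin{lemma}\label{l:Gamma}
Along $\Gamma$, the function $\mu$ is first nondecreasing, then nonincreasing, and finally nondecreasing, where the last two parts may be empty. For a solitary wave and $\lambda>\kappa$, the last part can be omitted.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the subset of $\Gamma$ on which $\alpha>\arctan Y$. Outside $\mathcal E$ we have $\mu=\frac14\lambda u^4$ by \eqref{eq:Maxis}, and this is nondecreasing along $\Gamma$.

On the crest line we use $\alpha=\lambda t$ as a parameter, and primes denote derivatives with respect to it. By \eqref{eq:crest},
\begin{equation}\label{eq:crestY}
Y'=3a,\qquad \Bigl(\frac{3a-1}{Y}\Bigr)'<0,\qquad\text{and hence}\quad \frac{a'}{a}<\frac{3a-1}{Y}.
\end{equation}
Therefore
\[
(\alpha-\arctan Y)'=\frac{Y}{1+Y^2}\Bigl(Y-\frac{3a-1}{Y}\Bigr)
\]
changes sign at most once, and only from negative to positive. The function $\alpha-\arctan Y$ is negative for small $\alpha>0$; for an extreme wave this follows from $Y\sim\frac32\alpha$. On the bed and the trough line it is nonincreasing. So $\mathcal E$ is either empty, in which case we are done, or an arc that begins on the crest line at some $\alpha_0\in(0,\pi/2)$ and contains the rest of that line. At $\alpha_0$ we have
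\begin{equation}\label{eq:entry}
T=Y,\qquad 3a\le1+T^2 .
\end{equation}

Where $\mu$ is finite in $\mathcal E$, we put
\[
\xi=Y/T\in(0,1),\qquad E=T^2+\xi^2,\qquad F=1+T^2+2\xi^2 .
\]
The partial derivatives of \eqref{eq:Maxis} with respect to $\alpha$ and $Y$ are
\[
2Y^{-5/3}\xi(1+T^2)E>0\qquad\text{and}\qquad -\tfrac23Y^{-5/3}F<0 .
\]
On the bed and the trough line, $\alpha$ is nonincreasing and $Y$ is nondecreasing. Thus $\mu$ is nonincreasing on this part of $\mathcal E$.

It remains to show that $\mu'>0$ on the crest line for $\alpha_0<\alpha<\pi/2$. There $\mu'$ has the sign of $\tilde a-a$, where
\[
\tilde a=\frac{\xi(1+T^2)E}{F}.
\]
At $\alpha_0$ we have $\tilde a=(1+T^2)^2/(3+T^2)>a$ by \eqref{eq:entry}. Suppose that there is a first point at which $\tilde a=a$, so that $\tilde a'\le a'$ at this point. We evaluate all quantities there. From $T'=1+T^2$ and $Y'=3\tilde a$ we get
\[
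T\frac{\xi'}{\xi}=\frac{3a}{\xi}-(1+T^2)=\frac{(1+T^2)(2T^2+\xi^2-1)}{F}.
\]
It follows that
\[
T\frac{\tilde a'}{\tilde a}=\frac{3a}{\xi}-1+T^2+T\Bigl(\frac{E'}{E}-\frac{F'}{F}\Bigr),
\]
where, using $E\le F$,
\begin{align*}
T\Bigl(\frac{E'}{E}-\frac{F'}{F}\Bigr)
&=2(1+T^2)\Bigl(\frac{2T^2(1+\xi^2)}{EF}-\frac{1-\xi^2+T^2+3T^2\xi^2}{F^2}\Bigr)\\
&\ge-\frac{2(1-\xi^2)(1-T^4)}{F^2}\ge-\frac{2(1-\xi^2)}{(1+2\xi^2)^2}.
\end{align*}
On the other hand, $Ta'/a<(3a-1)/\xi$ by \eqref{eq:crestY}. Hence
\[
T\,\frac{\tilde a'-a'}{a}>\frac1\xi-1-\frac{2(1-\xi^2)}{(1+2\xi^2)^2}
=\frac{(1-\xi)\bigl((1-\xi)^2+\xi^2+4\xi^4\bigr)}{\xi(1+2\xi^2)^2}>0,
\]
which is a contradiction. This proves the first claim.

Finally, consider a solitary wave. The function $\lambda\mapsto\lambda h-\arctan(\lambda c^3)$ is strictly convex for $\lambda>0$ and vanishes at $0$ and $\kappa$, so it is positive for $\lambda>\kappa$. In this case $\mathcal E$ contains the whole bed. The part of $\Gamma$ after $\mathcal E$ then lies at infinity, and on it $\mu=\frac14\lambda c^4$ is constant.
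\end{proof}

\begin{proof}[Proof of Proposition \ref{p:surface}]
We claim that, on $S$,
\begin{equation}\label{eq:claim}
\varphi_1<\varphi_3\ \text{ and }\ R(\varphi_1)<0\qquad\text{imply}\qquad R(\varphi_3)\le R(\varphi_1).
\end{equation}
Suppose not. Choose $\lambda>0$ with $R(\varphi_1)<-\lambda<R(\varphi_3)$, and with $\lambda\ne\kappa$ if the wave is solitary. By \eqref{eq:m}, there are $\varphi_2\in(\varphi_1,\varphi_3)$ and $\ell>0$ such that
\[
m(\varphi_2)<\ell<\min\{m(\varphi_1),m(\varphi_3)\}.
\]
By Lemma \ref{l:components}, the points $(\varphi_j,0)$ can be joined to points $p_j\in\Gamma$ by paths in $\overline D$, with $\mu<\ell$ along the second path and $\mu>\ell$ along the other two. The second path is disjoint from the others. By the Jordan curve theorem, $p_1,p_2,p_3$ therefore lie on $\Gamma$ in this order, and
\[
\mu(p_1)>\mu(p_2)<\mu(p_3).
\]
For a solitary wave with $\lambda>\kappa$, this contradicts Lemma \ref{l:Gamma}.

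In the remaining cases $m$ is strictly decreasing near $L$, by Corollary \ref{cor:crest} or Lemma \ref{l:tail}. After moving $\varphi_3$ close to $L$ if necessary, we may assume that $m(\varphi_3)>m(L)$, where $m(L)$ is the value of $\mu$ at the trough. We can then choose the third path in the set where $\mu>\max\{\ell,m(L)\}$. Now $\mu$ goes down, up and down again along $\Gamma$, which contradicts Lemma \ref{l:Gamma}. This proves \eqref{eq:claim}.

Since $v$ is positive on $S$ and tends to zero at both ends, $R$ takes both signs. By \eqref{eq:claim}, the set $\{R<0\}$ is an interval $(\varphi_*,L)$ with $0<\varphi_*<L$, and $R$ is nonincreasing on it. The decrease is strict because $R$ is analytic and not constant.
\end{proof}

\section{Estimates in the interior}\label{sec:interior}

We now compare different streamlines.

\begin{proposition}\label{p:mixed}
The function $Q\coloneqq(\log v)_{\varphi\psi}=R_\psi=N_\varphi$ is negative in $D$.
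\end{proposition}

\begin{proof}
Put
\[
Z=Q/v,\qquad W=v^3Z=vv_{\varphi\psi}-v_\varphi v_\psi .
\]
Since $v$ is odd across the crest line and $v_\varphi\ne0$ there, $Z$ extends to a smooth even function across this line, including a regular crest. The same holds for the trough line of a Stokes wave, including the trough. For the limiting flow in \eqref{eq:corner} we have $w_\chi=\ii/(2w^2)$ and $w_{\chi\chi}=1/(2w^5)$, which gives
\[
Z=-q^{-7}\cos\theta\,(1+4\cos2\theta)<0 .
\]
Hence $Z$ is negative near an extreme crest.

\emph{Step 1: the maximum principle.} Differentiating $\Delta\log v+|\nabla\log v|^2=0$ in $\varphi$ and $\psi$, we obtain
\[
\Delta Q+2\nabla\log v\cdot\nabla Q-2|\nabla\log v|^2Q=0 .
\]
Equivalently, $\operatorname{div}(v^{-2}\nabla W)=0$ in $D$. The function $v^3$ solves the latter equation as well. Both $W$ and $v^3$ tend to zero at every point of $\Gamma$, including those at infinity, except that $W$ is negative near an extreme crest. Applying the maximum principle to $W-Z^*v^3$, we see that for any constant $Z^*\ge0$,
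\begin{equation}\label{eq:Zmax}
Z\le Z^*\text{ on }S\qquad\text{implies}\qquad Z\le Z^*\text{ in }D .
\end{equation}

\emph{Step 2: the boundary condition.} By \eqref{eq:bern}, $uN+v_\varphi=q^{-2}$ on $S$. We differentiate this in $\varphi$, using $u_\varphi=vN$ and $q_\varphi=vq^{-3}$, and divide by $v$. Since $v_{\varphi\varphi}/v=-N_\psi-N^2$, the result is
\begin{equation}\label{eq:Z1}
uZ=-\frac{v_{\varphi\varphi}}{v}-N^2-2q^{-6}=N_\psi-2q^{-6}\qquad\text{on }S .
\end{equation}
We differentiate once more and use $N_{\psi\varphi}=(vZ)_\psi=vZ_\psi+u_\varphi Z$. This gives
\begin{equation}\label{eq:Z2}
uZ_\varphi-vZ_\psi=12vq^{-10}\qquad\text{on }S .
\end{equation}

Suppose that $Z^*=\sup_SZ>0$. For a solitary wave, $Z<0$ on $S$ for large $\varphi$, by \eqref{eq:Z1} and Lemma \ref{l:tail}. Thus $Z^*$ is attained on $S$, at a regular crest, or at the trough of a Stokes wave. By \eqref{eq:Zmax}, $Z_\psi\ge0$ at this point. If it lies on $S$, then $Z_\varphi=0$, which contradicts \eqref{eq:Z2}. If it is the crest, we divide \eqref{eq:Z2} by $v$ and let $\varphi\to0$ to get
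\[
uZ_{\varphi\varphi}/v_\varphi-Z_\psi=12q^{-10}.
\]
This is impossible, since $Z_{\varphi\varphi}\le0$ and $v_\varphi>0$.

\emph{Step 3: the trough.} It remains to exclude that $Z=Z^*$ at the trough. Let $b(\psi)=-v_\varphi(L,\psi)=u_\psi(L,\psi)>0$, and let $u_1$ and $b_1$ be the values of $u$ and $b$ at the trough. As $v$ is harmonic and odd about $\varphi=L$,
\[
v=b\,(L-\varphi)-\tfrac16b''(L-\varphi)^3+O\bigl((L-\varphi)^5\bigr).
\]
On the trough line we therefore have $N=b'/b$ and $Z=(b''/b)'/(3b)$. Thus
\[
(b^2N_\psi)'=(bb''-b'^2)'=3b^3Z\le3Z^*b^3 .
\]
In finite depth $bb''-b'^2\le0$ at the bed, where $b=0$. In deep water this expression tends to zero as $\psi\to-\infty$. Moreover, $b/u=|\theta_\varphi|$ is nondecreasing by Corollary \ref{cor:crest}. Integrating along the trough line, we obtain
\[
b_1^2N_\psi(L,0)\le3Z^*\int_{-h}^0b^2u_\psi\,\dd\psi\le3Z^*\frac{b_1^2}{u_1^2}\int_0^{u_1}u^2\,\dd u=b_1^2u_1Z^* .
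\]
But \eqref{eq:Z1} gives $N_\psi(L,0)=u_1Z^*+2u_1^{-6}$, which is a contradiction.

Hence $Z\le0$ on $S$, and $W\le0$ in $D$ by \eqref{eq:Zmax}. By \eqref{eq:Z2}, $W$ does not vanish identically. The strong maximum principle now gives $W<0$ in $D$.
\end{proof}

\section{A proof of Theorem \ref{thm:main}}\label{sec:proof}

On the surface, the theorem follows from Proposition \ref{p:surface} and the analyticity of $v$. For the other streamlines, Propositions \ref{p:surface} and \ref{p:mixed} give
\begin{equation}\label{eq:left}
R(\varphi,\psi)>R(\varphi,0)\ge0\qquad\text{for }0<\varphi\le\varphi_*,\ -h<\psi<0 .
\end{equation}
To treat the region $\varphi\ge\varphi_*$, we consider
\[
K=\arg w_\chi=\arctan(R/N).
\]
By Lemma \ref{l:slope}, $N>0$ and $K$ is harmonic in $D$, with $|K|<\pi/2$. It has the same sign as $v_\varphi$. It equals $\pi/2$ on the open crest line, $0$ on the open bed and $-\pi/2$ on the open trough line, whenever these are not at infinity.

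On $S$ we have $K\ge0$ for $\varphi\le\varphi_*$. For $\varphi>\varphi_*$, the function $-R$ is positive and strictly increasing on $S$, while $N$ is positive and, by Proposition \ref{p:mixed}, nonincreasing. So $K$ is negative and strictly decreasing on this part of $S$.

Fix $s\in[\varphi_*,L)$ and consider the bounded harmonic function
\[
J(\varphi,\psi)=K(2s-\varphi,\psi)-K(\varphi,\psi),\qquad s<\varphi<\min\{2s,L\},\quad -h<\psi<0 .
\]
It is positive on the top side, by what we have just shown. It vanishes on the left side and, in finite depth, on the bottom side. It is nonnegative on the right side, because there either $K(2s-\varphi,\psi)=\pi/2$ or $K(\varphi,\psi)=-\pi/2$. Since $J$ is bounded, the corners and the point at infinity play no role in the maximum principle. Hence $J>0$, and the Hopf lemma on the left side yields
\begin{equation}\label{eq:right}
K_\varphi(s,\psi)<0\qquad\text{for }\varphi_*\le s<L,\ -h<\psi<0 .
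\end{equation}

Now fix $\psi\in(-h,0)$. By \eqref{eq:left} and \eqref{eq:right}, $K(\cdot,\psi)$ is positive on $(0,\varphi_*]$ and strictly decreasing on $[\varphi_*,L)$. It takes negative values, since $v$ is positive and tends to zero as $\varphi\to L$. Thus $v_\varphi(\cdot,\psi)$ has exactly one zero, is positive before it and is negative after it. The proof of Theorem \ref{thm:main} is complete. \qed

\section{Further properties of the vertical velocity}\label{sec:further}

The proof also locates the maxima and describes how $v$ decays with depth.

\begin{corollary}\label{cor:further}
Every wave has the following properties.
\begin{enumerate}
\item In $D$, the vertical acceleration vanishes exactly on an analytic curve $\varphi=\Phi(\psi)$, $-h<\psi<0$. On this curve $v_{\varphi\varphi}<0$ and $\Phi'<0$.
\item Each streamline other than the bed has positive curvature at the point where $v$ attains its maximum on it.
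\item For $-h<\psi_1<\psi_2\le0$, the ratio $v(\varphi,\psi_1)/v(\varphi,\psi_2)$ is strictly increasing in $\varphi\in(0,L)$.
\end{enumerate}
\end{corollary}

\begin{proof}
At a zero of $v_\varphi$ in $D$ we have $v_{\varphi\varphi}=u_\varphi K_\varphi<0$ by \eqref{eq:right}. So $R_\varphi<0$ and $R_\psi<0$ there, and (1) follows from the implicit function theorem. Next,
\begin{equation}\label{eq:vphi}
v_\varphi=q\,(\tau_\varphi\sin\theta+\theta_\varphi\cos\theta).
\end{equation}
Since $\tau_\varphi>0$, we have $\theta_\varphi<0$ wherever $v_\varphi=0$. This proves (2), because the slope of a streamline is $-\tan\theta$. Finally, (3) follows by integrating $R_\psi<0$ from $\psi_1$ to $\psi_2$.
\end{proof}

We finish with a bound for solitary waves. Put $k=\kappa c$, which by \eqref{eq:kappa} is the root of $\tan kd=kc^2$ in $(0,\pi/(2d))$.

\begin{corollary}\label{cor:solitary}
On the surface of any solitary wave,
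\[
0<v<kc\,\eta\Bigl(1-\frac{\eta}{c^2}\Bigr)\qquad\text{for }x>0,
\]
and the ratio of $v$ to this upper bound tends to $1$ as $x\to\infty$.
\end{corollary}

\begin{proof}
By Proposition \ref{p:surface} and Lemma \ref{l:tail}, $v_\varphi>-\kappa v$ on $S$. We integrate this inequality from $\varphi$ to $\infty$, and use \eqref{eq:bern} and $q^2=c^2-2\eta$. This gives
\[
v<\kappa\int_\varphi^\infty v\,\dd\varphi'=\tfrac14\kappa(c^4-q^4)=\kappa\eta(c^2-\eta).
\]
The last assertion follows from $R\to-\kappa$ and l'H\^opital's rule.
\end{proof}

\end{document}
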